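\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{Estimating Long Random Walks in Small Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $O(\log N)$-space algorithm that estimates $k$-step random walk probabilities on weighted Eulerian digraphs to within $1/\poly(N)$. Here $N$ is the input length, and both $k$ and the weights are written in binary. Ahmadinejad et al.\ (FOCS '20) obtained space $\tilde O(\log(kN))$ for unweighted Eulerian graphs, and the recent proof of $\mathrm{L}=\mathrm{BPL}$ (OpenAI, 2026) gives $O(\log(kN))$ for all digraphs. For arbitrary digraphs we obtain space $O(\log^{3/2}N\cdot\log\log(kN))$, and never more than $O(\log^2N)$. In particular, bounded-error randomized logspace with quasipolynomial running time can be simulated in deterministic space $\tilde O(\log^{3/2}N)$.

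We reduce powering any Markov chain to inverting Laplacians of its cycle-lifts, and we give two new solvers for these badly conditioned systems. Both use the derandomization of BPL as a subroutine, on chains from which the slow behavior has been removed.
\end{abstract}

\section{Introduction}

This paper gives a deterministic logarithmic-space algorithm for estimating random walks of arbitrary length on undirected graphs with arbitrary edge weights. The algorithm also handles weighted Eulerian digraphs, in which the weight entering each vertex equals the weight leaving it. The weights and the walk length $k$ are written in binary, so both may be exponential in the input length $N$.

\begin{theorem}[informal; see Theorem~\ref{thm:euler}]\label{thm:i1}
Given a weighted Eulerian digraph, vertices $s,t$, and an integer $k\ge1$, the probability that a $k$-step walk from $s$ ends at $t$ can be computed to within $1/\poly(N)$ in deterministic space $O(\log N)$. More generally, for $1\le r\le N$, error $N^{-r}$ is achieved in space $O(\log N\cdot\log 2r)$.
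\end{theorem}

This strengthens the main theorem of Ahmadinejad, Kelner, Murtagh, Peebles, Sidford, and Vadhan~\cite{AKM}, which achieves error $\epsilon$ on unweighted Eulerian multigraphs in space $O(\log(kN)\cdot\log\log(kN/\epsilon))$. That theorem has already been superseded by OpenAI's proof that $\mathrm L=\mathrm{BPL}$~\cite{OAI}. Combined with the error reduction of~\cite{AKM}, their result gives error $N^{-r}$ on every digraph in space $O(\log(kN)\cdot\log2r)$. Both bounds pay $\log k$, which can be of order $N$. The only earlier bound we know that is free of $k$ is due to Braverman, Rojas, and Schneider~\cite{BRS}. They raise general matrices to exponential powers in polylogarithmic space, using a root-finding routine for which they quote space $O(\log^7N)$.

If the weights of an Eulerian graph are polynomially bounded, the walk approaches its periodic limit in polynomially many steps. The content of Theorem~\ref{thm:i1} therefore lies in large weights, such as those of a Metropolis chain at low temperature. General digraphs can mix exponentially slowly even without weights, and our second result is new already for unweighted digraphs.

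\begin{theorem}[informal; see Theorem~\ref{thm:general}]\label{thm:i2}
On an arbitrary weighted digraph, $k$-step walk probabilities can be computed to within any $\epsilon\ge N^{-N}$ in deterministic space
\[
O\Big(\min\big\{\log^{3/2}N\cdot\log\log(kN/\epsilon),\ \log^2N\big\}\Big).
\]
\end{theorem}

Two qualifications are in order. For $k=\poly(N)$ we do not improve on the combination of \cite{OAI} and \cite{AKM}. Also, we use the preprint \cite{OAI} as a black box, through Theorem~\ref{thm:oai} only. The $O(\log^2N)$ bound does not depend on it. With the algorithm of Saks and Zhou~\cite{SZ} in its place, Theorem~\ref{thm:i1} holds with an additional term $O(\log^{3/2}N)$, still independent of $k$.

\subsection{Derandomization Beyond Polynomial Time}

Estimating walks of polynomial length is complete for promise-BPL. Saks and Zhou~\cite{SZ} solved this problem in space $O(\log^{3/2}N)$, Hoza~\cite{Hoza} saved a factor $\sqrt{\log\log N}$, and \cite{OAI} reached $O(\log N)$. Algorithms designed for long products of small matrices~\cite{CDST,PP} still have a term $\log k$ in their space bounds.

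A randomized logspace machine may, however, run for superpolynomial time. With no time limit, such machines can be simulated in space $O(\log^2N)$~\cite{Jung,BCP}. To our knowledge, the best simulation for time $T\ge N$ was thus $O(\min\{\log T,\log^2N\})$. Applying Theorem~\ref{thm:i2} to the configuration graph improves this.

\begin{corollary}
Suppose that a randomized $O(\log N)$-space machine, with probability at least $2/3$, halts with the correct answer within $2^{\polylog N}$ steps. Then its language is decidable in deterministic space $O(\log^{3/2}N\cdot\log\log N)$.
\end{corollary}

Several features of our bounds are tied to directed reachability (Section~\ref{sec:barriers}). Dropping the Eulerian hypothesis from Theorem~\ref{thm:i1} would give $\mathrm L=\mathrm{NL}$. Improving its dependence on $r$, or improving the bound $O(\log^2N)$ for all $k$, would improve on Savitch's algorithm~\cite{Sav}. We know no such obstacle to lowering the exponent $3/2$.

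\subsection{Laplacian Systems with Large Weights}

The small-space Laplacian solvers of Murtagh, Reingold, Sidford, and Vadhan~\cite{MRSV} and of \cite{AKM} treat integer weights as parallel edges. They therefore pay for the ratio $w$ of the largest to the smallest weight. For undirected graphs, \cite[Lemma 5.4]{DMVZ} records the bound $O(\log(Nw)\cdot\log\log(Nw/\epsilon))$. We remove this dependence.

\begin{theorem}[informal; see Theorem~\ref{thm:solver}]
Let $L$ be the Laplacian of a connected weighted Eulerian digraph with the row and column of one vertex deleted. In space $O(\log N\cdot\log2r)$ one can compute each column of $L^{-1}$ with entrywise error at most $N^{-r}$ times the largest entry of that column.
\end{theorem}

In particular, effective resistances in undirected graphs with arbitrary weights can be computed to relative error $1/\poly(N)$ in logarithmic space.

\subsection{Resolvents, tree bases, and local elimination}

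\paragraph{From powers to inverses.}
The reduction in \cite{AKM} inverts the Laplacian of a graph with $k$ layers, which is too large for us. We keep their cycle-lifted graphs, but we use only cycles of length $O(n)$, where $n$ is the number of vertices. A walk stopped at a geometric time with mean $k/m$ is described by a resolvent, and the $m$th power of this resolvent describes a walk of length about $k$. This is the idea behind the Post--Widder inversion formula~\cite{Widder}. We correct the remaining spread in time by a low-degree polynomial, and the lifts take care of periodicity. The analysis rests on a bound for the resolvent of every Markov chain on the unit circle. Its proof is a quantitative form of the invariant polygon argument of Dmitriev and Dynkin~\cite{DD}.

\paragraph{Eulerian graphs.}
We write the Laplacian in the basis of cuts of a maximum-weight spanning tree, the preconditioner introduced by Vaidya~\cite{Vaidya}. After a diagonal scaling, the matrix has polynomial condition number. Each column of its inverse is approximated by a single contraction of heavy edges, which leaves a walk that is absorbed in polynomial time. Cohen et al.~\cite{CKP} also contract heavy edges to improve conditioning, but they process the weight scales in sequence.

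\paragraph{General digraphs.}
Here we run Gaussian elimination, removing self-loops as in \cite{GTH} and choosing diagonally dominant blocks as in \cite{KLPSS}. Each step would ordinarily cost $\log N$ space. We instead let a sparse matrix lying below the true one choose the steps. Its degrees are $2^{O(\sqrt{\log N})}$, so that a step costs only $O(\sqrt{\log N})$ space. We discard an entry only if it is no larger than the probability of absorption from its row. After the elimination, the true chain is absorbed quickly at a small set of vertices, and we recurse on that set.

The two-level structure follows the connectivity algorithm of Nisan, Szemer\'edi, and Wigderson~\cite{NSW}. Evaluating a sequence of sparse graphs with one vertex register comes from Reingold~\cite{Rei} and Trifonov~\cite{Tri}. For directed walks of polynomial length, \cite{OAI} and Yang~\cite{Yang} likewise control in-degrees to make this possible. Our row operations have the same algebraic form as the corrections in \cite{OAI}.

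\section{Preliminaries}

\subsection{Notation}

Logarithms are in base $2$. Matrix inequalities are entrywise, and $\|\cdot\|$ is the maximum absolute row sum (for vectors, the maximum absolute entry). A square matrix $P\ge0$ is \emph{substochastic} if $\|P\|\le1$. The entry $P(u,v)$ is the probability of a step from $u$ to $v$, and $P(u,S)=\sum_{v\in S}P(u,v)$. We write $\one_S$ for an indicator vector and $P_{AB}$ for a submatrix. The $p\times p$ matrix $C_p$ has ones at the positions $(a,a+1\bmod p)$, and $C_p\otimes W$ is the \emph{cycle-lift} of $W$. For substochastic $W$ and $\delta>0$, put
\[
R_\delta(W)=\delta\big((1+\delta)I-W\big)^{-1}=\frac{\delta}{1+\delta}\sum_{j\ge0}\frac{W^j}{(1+\delta)^j}.
\]
This matrix is substochastic.

All inputs are rational. The integer $N$ is at least the input length and at least a sufficiently large absolute constant, and $r$ is an integer with $1\le r\le N$. Our space bounds are unchanged when $N$ is replaced by $N^{O(1)}$. We may therefore call subroutines on inputs of length $N^{O(1)}$ with error $N^{-O(r)}$, and pass between entrywise error and error in norm.

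Given an entrywise $\eta$-approximation of a matrix $P\ge0$, with $\eta$ a power of two, we can subtract $\eta$, round down to multiples of $\eta$, and replace negative entries by zero. The result lies between $0$ and $P$ and has entrywise error at most $3\eta$. We call it a \emph{lower approximation}.

\subsection{Space-Bounded Computation}

We use the following standard facts. Iterated sums and products of rationals, division, and rounding are computable in logspace~\cite{HAB}, as is undirected connectivity~\cite{Rei}. A composition of $j$ maps, each computable in space $O(S)$ with $S\ge\log N$, is computable in space $O(jS)$ when all intermediate results have length $N^{O(1)}$. A product of $j$ matrices of total length $N^{O(1)}$ is computable exactly in space $O(\log N\cdot\log2j)$, and an inverse in space $O(\log^2N)$~\cite{Csa,BCP}.

\begin{theorem}[{\cite[Theorem 1.2]{OAI}}]\label{thm:oai}
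Fix a randomized machine with polynomial worst-case running time and logarithmic work space. There is a deterministic algorithm that, on input $(x,1^q)$, computes the acceptance probability of the machine on $x$ to within $2^{-q}$, using space $O(\log(|x|+2)+q)$.
\end{theorem}

Apply this to a machine that simulates a walk, with its input padded to length $\poly(N,T)$. The machine samples each step to sufficient accuracy with $O(\log(NT))$ random bits. It follows that for substochastic $P$ and $j\le T$, the entries of $P^j$ can be computed to within $1/\poly(NT)$ in space $O(\log(NT))$.

\subsection{Error Reduction}

The next two lemmas are preconditioned Richardson iteration, used as in \cite{AKM}.

\begin{lemma}\label{lem:rich}
Given square matrices $A,Z$ with $\|I-ZA\|\le1/N$ and an integer $1\le j\le N^{O(1)}$, one can compute $A^{-1}$ to within $N^{-j}\|A^{-1}\|$ in space $O(\log N\cdot\log2j)$.
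\end{lemma}
\begin{proof}
With $E=I-ZA$, output $\sum_{i<j}E^iZ=(I-E^j)A^{-1}$.
\end{proof}

\begin{lemma}\label{lem:short}
Given a substochastic $P$ and an integer $\Lambda\le2^N$ with $\|(I-P)^{-1}\|\le\Lambda$, one can compute $(I-P)^{-1}$ to within $N^{-r}$ in space $O(\log\Lambda+\log N\cdot\log2r)$. Consequently, a product of $N^{O(1)}$ substochastic matrices can be computed to within $N^{-r}$ in space $O(\log N\cdot\log2r)$.
\end{lemma}
\begin{proof}
The vectors $P^j\one$ are nonincreasing in $j$ and sum to at most $\Lambda\one$, so $\|P^T\|\le\Lambda/T$. For $T=4N\Lambda^2$, the sum $\sum_{j<T}P^j$ is thus within $\Lambda^2/T=1/(4N)$ of the inverse. Theorem~\ref{thm:oai} gives, in space $O(\log(N\Lambda))$, a matrix $Z$ with $O(\log(N\Lambda))$-bit entries that is within $1/(2N)$ of the inverse. Apply Lemma~\ref{lem:rich} with $j=r+\lceil\log_N\Lambda\rceil$, and note that $\log N\cdot\log2j=O(\log\Lambda+\log N\cdot\log2r)$.

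A product $P_1\cdots P_j$ is the upper right block of $(I-P)^{-1}$, where $P$ has the blocks $P_1,\dots,P_j$ just above its diagonal. In that case $\Lambda=j+1$ suffices.
\end{proof}

\section{Reducing Powers to Resolvents of Cycle-Lifted Graphs}

In this section $W$ is any $n\times n$ substochastic matrix. We set $m=N^{16}$, assume $m\le k\le2^N$, and put $\delta=m/k$.

\begin{theorem}\label{thm:reduce}
There is an absolute constant $c$ such that, given $k$ and approximations to within $N^{-cr}$ of $R_\delta(C_p\otimes W)$ for all $1\le p\le13n$, one can compute $W^k$ to within $N^{-r}$ in space $O(\log N\cdot\log2r)$.
\end{theorem}

\subsection{A Resolvent Bound}

Let $\Omega$ be the set of roots of unity of order at most $13n$. Let $\Delta(\theta)$ be the distance along the unit circle from $e^{i\theta}$ to $\Omega$.

\begin{lemma}\label{lem:res}
If $\Delta(\theta)>0$, then $e^{i\theta}I-W$ is invertible and $\|(e^{i\theta}I-W)^{-1}\|\le16\pi n^2/\Delta(\theta)$.
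\end{lemma}
\begin{proof}
Put $z=e^{i\theta}$ and $J=2\pi/\Delta(\theta)$. If the lemma fails, there is a vector $x\in\mathbb C^n$ with $\|x\|=1$ such that $\eta=\|zx-Wx\|$ satisfies $J\eta<1/(8n^2)$. After multiplying by a scalar, we may assume $x_v=1$ for some $v$.

For every integer $0\le j\le J$ we have $\|z^jx-W^jx\|\le j\eta$, and hence $\Real(\bar z^j(W^jx)_v)\ge1-J\eta>0$. Row $v$ of $W^j$ is nonnegative with sum at most $1$. Some coordinate $u$ therefore has $\Real(\bar z^jx_u)\ge1-J\eta$, which gives $|x_u-z^j|\le\sqrt{2J\eta}<1/(2n)$.

By Dirichlet's approximation theorem, there is an integer $1\le p\le13n$ with $z^p=e^{i\psi}$ and $|\psi|\le2\pi/(13n)<1/(2n)$. Since $e^{i(\theta-\psi/p)}\in\Omega$, we have $|\psi|\ge p\Delta(\theta)$. The points $z^{pa}$ with $0\le a\le2\pi/|\psi|$ thus have exponents at most $J$, and they come within $|\psi|$ of every point of the circle. So every point of the circle is at distance less than $1/n$ from one of $x_1,\dots,x_n$. But $n+1$ equally spaced points of the circle have pairwise distances at least $2\sin\frac{\pi}{n+1}\ge2/n$, a contradiction.
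\end{proof}

\subsection{A Rational Approximation to the Power}

Define
\[
\phi(x)=\frac{\delta}{1+\delta-x},\qquad
g(y)=\Big(1-\frac{\delta y}{1-y}\Big)^k(1-y)^{-m}=\sum_{j\ge0}g_jy^j.
\]
Then $\phi(W)=R_\delta(W)$, and substitution shows that
\begin{equation}\label{eq:id}
x^k=\phi(x)^m\,g(1-\phi(x)).
\end{equation}
The binomial theorem gives $g_j=\sum_{i=0}^j\binom ki\binom{m+j-1}{j-i}(-\delta)^i$. Truncate the series by setting
\[
q(y)=\sum_{j<r+9}g_jy^j,\qquad f(x)=\phi(x)^m\,q(1-\phi(x)).
\]
The coefficients of $q$ are computable in logspace.

We need a bound on these coefficients. Suppose $|y|\le m^{-1/2}=N^{-8}$. Using $k\delta=m$, $\delta\le1$, and $|\ln(1-x)+x|\le|x|^2$ for $|x|\le1/2$, we get
\[
|\ln g(y)|\le\Big|my-\frac{my}{1-y}\Big|+k\delta^2\Big|\frac y{1-y}\Big|^2+m|y|^2\le7m|y|^2\le7.
\]
By Cauchy's estimate,
\begin{equation}\label{eq:g}
|g_j|\le e^7N^{8j}\ \text{ for all }j,\qquad\text{and}\qquad|g(y)|\ge e^{-7}\ \text{ for }|y|\le N^{-8}.
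\end{equation}

\begin{lemma}\label{lem:approx}
$\big\|W^k-\sum_{\omega\in\Omega}\omega^kf(\bar\omega W)\big\|\le N^{-r-1}$.
\end{lemma}
\begin{proof}
The function $\cE(z)=z^k-\sum_\omega\omega^kf(\bar\omega z)$ is analytic for $|z|<1+\delta$. We bound $\cE(W)$ by Cauchy's formula on the curve
\[
z(\theta)=\rho(\theta)e^{i\theta},\qquad\rho(\theta)=1+\frac2k-\frac{\Delta(\theta)}{N^3},
\]
which lies in that disc and has $|z'(\theta)|\le2$. As $N$ is large, $|\Omega|\le(13n)^2\le N^3$ and $16\pi n^2\le N^3/2$.

\emph{The resolvent on the curve.} If $\Delta\le N^3/k$, then $\rho\ge1+1/k$, so $\|(zI-W)^{-1}\|\le k$. Otherwise $|\rho-1|\le\Delta/N^3$. In this case Lemma~\ref{lem:res} and a Neumann series show that the resolvent exists and has norm at most $N^3/\Delta$ at every point within $\Delta/N^3$ of $e^{i\theta}$. Hence the curve encloses all eigenvalues of $W$, and the resolvent on it has norm at most $\min\{k,N^3/\Delta\}$. Since $k\le2^N$, we have $\int_0^\pi\min\{k,N^3/t\}\,dt\le N^3\ln k\le N^4$. Therefore
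\[
\|\cE(W)\|\le\frac1{2\pi}\cdot2\cdot2|\Omega|\cdot N^4\cdot\max_\theta|\cE(z(\theta))|\le N^7\max_\theta|\cE(z(\theta))|.
\]
It remains to show that $|\cE(z)|\le N^{-r-8}$ on the curve.

\emph{Far roots.} Call $\omega$ \emph{far} from $z$ if $\Real(1-\bar\omega z)\ge N^3/k$. For such a root, $|\phi(\bar\omega z)|\le(1+N^3/m)^{-1}$. Thus $|\phi(\bar\omega z)|^m\le e^{-N^3/2}$ and $|1-\phi(\bar\omega z)|\le2$. By \eqref{eq:g} and $r\le N$, the value of $q$ there is $e^{O(N\log N)}$ in magnitude. So each far root contributes at most $e^{-N^3/4}$ to $|\cE(z)|$.

If $\Delta\ge2N^6/k$, then $|z|\le1-N^3/k$. Every root is then far and $|z|^k\le e^{-N^3}$, so the bound holds.

\emph{The near root.} Suppose $\Delta<2N^6/k$, and let $\omega_0$ be the nearest root. Distinct elements of $\Omega$ are at angle at least $2\pi/N^3$, so every other root $\omega$ is at angle at least $\pi/N^3$ from $z$. For these roots,
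\[
\Real(1-\bar\omega z)\ge1-(1+2/k)(1-2N^{-6})\ge N^3/k,
\]
so they are far. Put $\zeta=1-\bar\omega_0z$ and $y=1-\phi(\bar\omega_0z)=\zeta/(\delta+\zeta)$. Then $|\zeta|\le3N^6/k$, and $|y|\le2|\zeta|/\delta\le N^{-9}$. By \eqref{eq:id} and \eqref{eq:g},
\[
\big|z^k-\omega_0^kf(\bar\omega_0z)\big|=|z|^k\,\frac{|g(y)-q(y)|}{|g(y)|}
\le e^2\cdot e^7\sum_{j\ge r+9}e^7N^{-j}\le2e^{16}N^{-r-9}.
\]
Adding the far roots gives $|\cE(z)|\le N^{-r-8}$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduce}}

Write $f(x)=\sum_jf_jx^j$. The $(0,a)$ block of $f(C_p\otimes W)$ is
\[
\sum_{j\equiv a\ (\mathrm{mod}\ p)}f_jW^j=\frac1p\sum_{\omega^p=1}\omega^af(\bar\omega W).
\]
Group the roots in $\Omega$ by their order $e$ and apply inversion with the M\"obius function $\mu$. This gives
\[
\sum_{\omega\in\Omega}\omega^kf(\bar\omega W)=\sum_{e\le13n}\ \sum_{p\mid e}\mu(e/p)\,p\,\big[f(C_p\otimes W)\big]_{0,\;k\bmod p}.
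\]
The matrix $f(C_p\otimes W)$ is a linear combination of the powers $R_\delta(C_p\otimes W)^{m+j}$ with $0\le j<r+9$. The coefficients are computable in logspace, and by \eqref{eq:g} their magnitudes sum to $N^{O(r)}$.

Replace each given matrix by a lower approximation, which is substochastic. For substochastic matrices $A,B$ we have $\|A^j-B^j\|\le j\|A-B\|$. So if $c$ is large enough, Lemma~\ref{lem:short} computes the powers accurately enough to evaluate the displayed sum to within $N^{-r-1}$. Lemma~\ref{lem:approx} completes the proof. \qed

\section{Logspace Solver for Weighted Eulerian Laplacians}

Let $G$ be a connected Eulerian digraph on $n+1$ vertices with weights $a_{uv}\ge0$. It is strongly connected. We ignore self-loops, since they do not affect its Laplacian
\[
(\cL x)_u=\sum_va_{uv}(x_u-x_v).
\]
Because $G$ is Eulerian, $\cL^\top$ is the Laplacian of the reversed graph. Moreover, with $c_{uv}=a_{uv}+a_{vu}$,
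\begin{equation}\label{eq:energy}
x^\top\cL x=\frac12\sum_{\{u,v\}}c_{uv}(x_u-x_v)^2.
\end{equation}
Fix a root $o$, and let $L$ be $\cL$ with row and column $o$ deleted. Vectors are extended by $x_o=0$.

\begin{theorem}\label{thm:solver}
In space $O(\log N\cdot\log2r)$ one can compute every entry $L^{-1}(u,v)$ to within $N^{-r}L^{-1}(v,v)$.
\end{theorem}

\subsection{The Tree Basis}

Let $T$ be a maximum spanning tree for the weights $c_{uv}$, with ties broken lexicographically. An edge belongs to $T$ exactly when its endpoints are not connected by edges that precede it in decreasing order of weight. So $T$, along with its paths and subtrees, is computable in logspace.

For $e\in T$, let $w_e$ be its weight, $e^+$ its child endpoint, and $e^-$ its parent endpoint. Let $S_e$ be the vertex set of the subtree rooted at $e^+$. Let $X$ be the matrix with columns $\chi_e=\one_{S_e}$. If $x=X\xi$, then $\xi_e=x_{e^+}-x_{e^-}$. Define
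\[
M=X^\top LX,\qquad\text{so that}\qquad M(e,f)=\sum_{u,v}a_{uv}\,\chi_e(u)\big(\chi_f(u)-\chi_f(v)\big).
\]

\begin{lemma}\label{lem:tree}
For all $e,f\in T$ the following hold.
\begin{enumerate}
\item The arcs crossing the cut $S_e$, in both directions together, have weight at most $n^2w_e$.
\item $|M(e,f)|\le n^2\min\{w_e,w_f\}$.
\item For every $B\subseteq T$ containing $e$ and $f$, the matrix $M_{BB}$ is invertible, and $|M_{BB}^{-1}(e,f)|\le2/\max\{w_e,w_f\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $n^2$ pairs cross the cut, and by maximality each has $c_{uv}\le w_e$. This proves Item 1, and hence $|M(e,f)|\le n^2w_f$. Reversing $G$ preserves $T$ and transposes $M$, which gives Item 2. For the same reason, it suffices to prove the bound $2/w_f$ in Item 3.

Contract the tree edges outside $B$. The result is a connected Eulerian graph with spanning tree $B$, whose Laplacian $\cL'$ has matrix $M_{BB}$ in the tree basis. By \eqref{eq:energy}, $\xi^\top M_{BB}\xi\ge\frac12\sum_{e\in B}w_e\xi_e^2$, so $M_{BB}$ is invertible. Let $\xi=M_{BB}^{-1}\one_f$. Then $\xi_f=\xi^\top M_{BB}\xi\ge w_f\xi_f^2/2$, so $0\le\xi_f\le2/w_f$.

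The vector $x$ with tree differences $\xi$ satisfies $\cL'x=\one_{f^+}-\one_{f^-}$. (The equation holds at the root too, because the coordinates of $\cL'x$ sum to zero.) By the maximum principle, all values of $x$ lie between $x_{f^-}$ and $x_{f^+}$. Thus $|\xi_e|\le\xi_f$.
\end{proof}

\subsection{A Coarse Inverse}

Put $Y=M^{-1}\diag(w)$. Lemma~\ref{lem:tree} gives $\|Y\|\le2n$ and $\|Y^{-1}\|\le n^3$, whatever the weights are.

\begin{lemma}\label{lem:coarse}
For each constant $c$, the entries of $Y$ can be computed to within $N^{-c}$ in space $O(\log N)$.
\end{lemma}
\begin{proof}
Fix $f\in T$, and let $\xi=w_fM^{-1}\one_f$ be column $f$ of $Y$. It lists the tree differences of a solution of $\cL x=w_f(\one_{f^+}-\one_{f^-})$, which is unique up to an additive constant. Moving the root to $f^-$ only changes the signs of some of these differences, so we assume $o=f^-$. We know that $\|\xi\|\le2$.

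For $g\in T$, let $\tau_g$ be the least weight on the tree path from $g$ to the root, including $g$ itself. Put $\Lambda=N^{c+10}$ and
\[
J=\{g\in T:\ w_g<\Lambda\tau_g\}.
\]
Then $f\in J$. Let $\xi'=w_fM_{JJ}^{-1}\one_f$, extended by zero outside $J$. We show that $\xi'$ is close to $\xi$ and that it is easy to approximate.

\emph{Step 1: $\xi$ is small outside $J$.} Let $g\notin J$. Choose an ancestor $g^*\ne g$ of $g$ with $w_{g^*}=\tau_g$, and let $B$ be the set of tree edges with both endpoints in $S_{g^*}$. Then $g\in B$ and $f\notin B$. If $e\in B$ and $e'\notin B$, then $\chi_e$ is supported in $S_{g^*}$ and $\chi_{e'}$ is constant there. So only arcs leaving $S_{g^*}$ contribute to $M(e,e')$, and $|M(e,e')|\le n^2\tau_g$. The rows in $B$ of the equation $M\xi=w_f\one_f$ read $M_{BB}\xi_B=-M_{B\bar B}\xi_{\bar B}$. The right side has norm at most $2n^3\tau_g$. By Lemma~\ref{lem:tree},
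\[
|\xi_g|\le n\cdot\frac2{w_g}\cdot2n^3\tau_g\le\frac{4n^4}\Lambda.
\]

\emph{Step 2: $\xi'$ is close to $\xi$ on $J$.} We have $M_{JJ}(\xi_J-\xi'_J)=-M_{J\bar J}\xi_{\bar J}$. Coordinate $e$ of the right side has magnitude at most $4n^7w_e/\Lambda$, and the entries in column $e$ of $M_{JJ}^{-1}$ have magnitude at most $2/w_e$. Hence $\|\xi-\xi'\|\le8n^8/\Lambda\le N^{-c-1}$.

\emph{Step 3: the contracted walk is short.} Contract the tree edges outside $J$ and remove self-loops. Let $d'_v$ be the out-degrees in the resulting graph. Let $L'$ and $P'$ be its Laplacian and transition matrix with the root deleted, and let $X'$ be its tree basis. Then
\[
(I-P')^{-1}=L'^{-1}\diag(d'),\qquad L'^{-1}=X'M_{JJ}^{-1}X'^\top.
\]
For a non-root vertex $v$ of this graph, write $\tau(v)=\tau_g$, where $g\in J$ is its parent edge. Every tree edge between $v$ and the root has weight at least $\tau(v)$, so $|L'^{-1}(u,v)|\le2n^2/\tau(v)$. Every arc leaving $v$ crosses the cut of some edge $g\in J$ incident to $v$, and such an edge has $w_g<\Lambda\tau_g\le\Lambda\tau(v)$. Thus $d'_v\le n^3\Lambda\tau(v)$, and
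\[
\|(I-P')^{-1}\|\le2n^6\Lambda=N^{O(1)}.
\]
Finally, $\xi'$ lists the tree differences of
\[
w_fL'^{-1}\one_{f^+}=(w_f/d'_{f^+})\,(I-P')^{-1}\one_{f^+},
\]
and $w_f\le2d'_{f^+}$ because the contracted graph is Eulerian. Lemma~\ref{lem:short} approximates this vector to any inverse polynomial error in space $O(\log N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solver}}

The matrix $A=Y^{-1}=\diag(w)^{-1}M$ is computable exactly in logspace, and Lemma~\ref{lem:coarse} gives $Z$ with $\|I-ZA\|\le1/N$. By Lemma~\ref{lem:rich}, we can compute $Y$ with entrywise error $\eta=N^{-r-4}$ in space $O(\log N\cdot\log2r)$. Substitute this approximation into
\[
L^{-1}=XY\diag(w)^{-1}X^\top.
\]
The error at $(u,v)$ is at most $n^2\eta/w_g$, where $g$ is the lightest edge on the tree path from $v$ to the root.

Let $x=L^{-1}\one_v$. Then $\cL x=\one_v-\one_o$, and $0\le x\le x_v$ by the maximum principle. Item 1 of Lemma~\ref{lem:tree} gives $1=x^\top\cL^\top\chi_g\le n^2w_gx_v$. So the error is at most $n^4\eta\,x_v\le N^{-r}L^{-1}(v,v)$. \qed

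\section{Small-Space Solver for Arbitrary Digraphs}

\begin{theorem}\label{thm:gsolver}
Let $\ell$ be an integer with $\log N\le\ell\le2^{\sqrt{\log N}}$. Given a substochastic matrix $P$ with $\|P\|\le1-2^{-\ell}$, each entry of $(I-P)^{-1}$ can be computed to within $2^{-\ell}$ in space $O(\log^{3/2}N\cdot\log\ell)$.
\end{theorem}

Fix the desired entry $(s,t)$. Throughout this section,
\[
\delta=2^{-\ell},\qquad h=\lceil\sqrt{\log N}\rceil,\qquad K=2^h,\qquad D=K^6,\qquad b=\ell+6h.
\]
The theorem follows from a lemma that speeds up the chain until it is absorbed quickly at a small set.

\begin{lemma}\label{lem:round}
Suppose $P$ is substochastic, $\|P\|\le1-\delta$, and $P$ has $n$ states other than $s,t$. In space $O(\log N\cdot\log\ell)$ one can compute a partition $(F,C)$ of the states and a substochastic matrix $P'$ of length $N^{O(1)}$ such that
\begin{enumerate}
\item $s,t\in C$ and $|C\setminus\{s,t\}|\le n/K$;
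\item $\|P'\|\le1-\delta$ and $(I-P')^{-1}(s,t)=(I-P)^{-1}(s,t)$;
\item $\|P'_{FF}\|\le1-1/\Lambda$ for a known integer $\Lambda=2^{O(\log N\cdot\log\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gsolver}]
Apply Lemma~\ref{lem:round} and form
\[
P''=P'_{CC}+P'_{CF}(I-P'_{FF})^{-1}P'_{FC}.
\]
Then $I-P''$ is the Schur complement of $I-P'$ onto $C$, so its inverse has the same $(s,t)$ entry. Since $P'_{FC}\one\le(I-P'_{FF})\one$, we also have $\|P''\|\le1-\delta$.

By Item 3 and Lemma~\ref{lem:short}, we can compute in space $O(\log N\cdot\log\ell)$ a lower approximation of $P''$ with $O(\ell)$-bit entries and error at most $\delta^4$ in norm. Both inverses have norm at most $1/\delta$, so the approximation changes the inverse by at most $\delta^2$.

After $h+1$ such rounds only $s$ and $t$ remain, because $K^{h+1}>N$, and we invert directly. The total error is at most $(h+1)\delta^2\le\delta$. All intermediate matrices have length bounded by one fixed polynomial in $N$. The composition therefore uses space $O(h\log N\cdot\log\ell)$.
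\end{proof}

The rest of the section proves Lemma~\ref{lem:round}.

\subsection{Three Operations}

We maintain a set $F$ of states, two matrices $P$ and $Q$, and a number $\Lambda$. For $u\in F$, write
\[
\sigma(u)=1-Q(u,F),\qquad\gamma(u)=1-P(u,F).
\]
The invariant is
\begin{equation}\label{eq:inv}
0\le Q\le P,\qquad Q=0\text{ outside }F\times F,\qquad\|P\|\le1-\delta,\qquad\sigma\le\Lambda\gamma.
\end{equation}
It implies $\sigma\ge\gamma\ge\delta$. Initially $F$ contains all states except $s,t$, the matrix $Q$ agrees with $P$ on $F\times F$, and $\Lambda=1$. Each of the following operations preserves \eqref{eq:inv}.

\paragraph{Freezing.} Remove a set $Z$ from $F$, and set its rows and columns in $Q$ to zero. This adds $Q(u,Z)$ to $\sigma(u)$, and it adds the quantity $P(u,Z)\ge Q(u,Z)$ to $\gamma(u)$.

\paragraph{Dropping.} Decrease entries of $Q$, keeping them nonnegative, so that no $\sigma(u)$ grows by more than a factor $\lambda$. Multiply $\Lambda$ by $\lambda$.

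\paragraph{Row operations.} Let $H\ge I$ agree with the identity outside $F\times F$, and suppose $I-H(I-Q)\ge0$. Replace
\[
Q\leftarrow I-H(I-Q),\qquad P\leftarrow I-H(I-P).
\]
The matrix $P-Q$ and the vector $\one-P\one$ are multiplied by $H$. So the first stays nonnegative and the second stays at least $\delta\one$. Both $\sigma$ and $\gamma$ are multiplied by $H_{FF}\ge0$, which preserves $\sigma\le\Lambda\gamma$.

\medskip
A row operation also preserves $(I-P)^{-1}(s,t)$. Indeed, the old inverse is the new inverse times $H$, and column $t$ of $H$ is $\one_t$ because $t\notin F$. Our goal is to reach $Q=0$ while freezing few states. At that point $\sigma=\one$, and \eqref{eq:inv} gives Item 3 of Lemma~\ref{lem:round}. All choices will depend only on $F$ and $Q$.

\subsection{Sparsification}

We use random sets with short seeds. Regard the binary name of a state $v$ as a polynomial $p_v$ of degree less than $K$ over the field with $K^7$ elements. For $\rho\in\{1/8,K^{-3}\}$ and uniform field elements $\alpha,\beta,\beta'$, let $Z_\rho$ consist of the states $v$ for which $\beta p_v(\alpha)+\beta'$ is among the first $\rho K^7$ field elements. The seed has $O(h)$ bits. Distinct polynomials agree at $\alpha$ with probability at most $1/D$, so
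\begin{equation}\label{eq:hash}
\Pr[v\in Z_\rho]=\rho,\qquad\Pr[u,v\in Z_\rho]\le\rho^2+\rho/D\quad(u\ne v).
\end{equation}

Call a state $u$ \emph{wide} if row $u$ of $Q$ has more than $D$ nonzero entries. For such a state, let $\mathrm{Top}(u)$ be the positions of the $D$ largest entries, with ties broken by name. The procedure \textsc{Sparsify} takes $\rho=K^{-3}$ and does the following.
\begin{enumerate}
\item Freeze $Z_\rho\cap F$, together with every wide $u$ for which $\mathrm{Top}(u)\cap Z_\rho=\emptyset$.
\item For each of the wide states $u$ still in $F$, drop the entries of its row outside $\mathrm{Top}(u)$. Then round all entries of $Q$ down to multiples of $2^{-b}$.
\item Freeze every state whose column has more than $D^2$ nonzero entries.
\end{enumerate}

\begin{lemma}\label{lem:sparsify}
After \textsc{Sparsify}, each row of $Q$ has at most $D$ nonzero entries and each column has at most $D^2$. If each row had at most $\kappa$ nonzero entries beforehand, then $\Lambda$ grows by a factor of at most $\kappa+2$. For some seed, at most $4n/K^3$ states are frozen.
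\end{lemma}
\begin{proof}
The support bounds are immediate. If a wide $u$ survives Step 1, then one of its $D$ largest entries has been added to $\sigma(u)$. Each entry dropped from its row is therefore at most $\sigma(u)$. Rounding removes at most $D2^{-b}=\delta\le\sigma(u)$ from any row. This gives the factor $\kappa+2$.

By \eqref{eq:hash}, the number $|\mathrm{Top}(u)\cap Z_\rho|$ has mean $D\rho=K^3$ and variance at most $2D\rho$. By Chebyshev's inequality, it is zero with probability at most $2/K^3$. So Step 1 freezes at most $3n/K^3$ states in expectation. After Step 2 there are at most $nD$ nonzero entries, so Step 3 freezes at most $n/D$ states.
\end{proof}

\subsection{Elimination}

We call \textsc{Sparsify} once, and then run $28h$ \emph{phases}. Let $U$ denote the set of nonzero columns of $Q$. A phase has three parts.

\paragraph{Rescale.} Apply the diagonal row operation in which $H(u,u)$ is the largest power of two not exceeding $1/(1-Q(u,u))$. Afterward $0\le Q(u,u)<1/2$. Rows with $Q(u,u)=0$ are unchanged, so no new nonzero entries appear. The entries remain multiples of $2^{-b}$.

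\paragraph{Select.} With $Z=Z_{1/8}$, put
\[
E=\{u\in U\cap Z:\ Q(u,Z\setminus\{u\})\le1/4\}.
\]
By \eqref{eq:hash} and Markov's inequality, each $u\in U$ belongs to $E$ with probability at least $\frac18-4\big(\frac1{64}+\frac1{8D}\big)\ge\frac1{20}$. Choose a seed for which $|E|\ge|U|/20$. Every $u\in E$ has $Q(u,E)\le3/4$.

\paragraph{Shortcut.} Let $\Pi=\diag(\one_E)$. Repeat the following $\lceil\log b\rceil+3$ times: apply the row operation $H=I+Q\Pi$, and then call \textsc{Sparsify} with a seed as in Lemma~\ref{lem:sparsify}. The row operation is allowed, because it replaces $Q$ by
\[
Q(I-\Pi)+Q\Pi Q\ge0.
\]

\begin{lemma}\label{lem:phase}
A phase adds no state to $U$, and it removes all of $E$ from $U$.
\end{lemma}
\begin{proof}
None of the steps makes a zero column nonzero. Let $\mu=\max_{v\in E}Q(v,E)$. A shortcut replaces $Q(u,E)$ by $\sum_{v\in E}Q(u,v)Q(v,E)\le\mu\,Q(u,E)$, and \textsc{Sparsify} only decreases entries. So after $j$ repetitions, $\mu\le(3/4)^{2^j}$. After $j=\lceil\log b\rceil+2$ repetitions this gives $\mu\le(3/4)^{4b}<2^{-b}$. The final repetition then makes $Q(u,E)<2^{-b}$ for every $u$, and the rounding sets these entries to zero.
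\end{proof}

Since $(19/20)^{28}<1/4$, after the last phase we have $|U|\le n/K^2$. We freeze $U$, which makes $Q=0$. Let $P'$ be the final value of $P$, and let $C$ be the complement of the final $F$.

The procedure performs $m=O(h\log\ell)$ row operations and at most $m+1$ calls to \textsc{Sparsify}. As $\log\ell\le h$, we have $m+1\le K$. Hence
\[
|C\setminus\{s,t\}|\le K\cdot4n/K^3+n/K^2\le n/K.
\]
The first call to \textsc{Sparsify} has $\kappa\le N$, and each later call has $\kappa\le D+D^2$. We may thus take $\Lambda=(N+2)D^{3m}=2^{O(\log N\cdot\log\ell)}$. This proves Items 1--3 of Lemma~\ref{lem:round}.

\subsection{Space Complexity}

Consider a sequence of undirected graphs $G_0,G_1,\dots$ on a common set of at most $N$ vertices. In each graph, every vertex has a \emph{record} of length $K^{O(1)}$ that includes its name and the sorted names of its neighbors. A \emph{port} is a position in the neighbor list. The \emph{$c$-view} from $v$ is the table that lists, for each sequence of at most $c$ ports, the record of the vertex reached from $v$ by that sequence.

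\begin{lemma}\label{lem:local}
Suppose that the records of $G_0$ are computable in space $O(\log N)$. Suppose also that there are a constant $c$ and a single $O(h)$-space algorithm such that, for every $i$:
\begin{enumerate}
\item neighbors in $G_{i+1}$ are at distance at most $c$ in $G_i$;
\item the algorithm computes the record of $v$ in $G_{i+1}$ from the $c$-view from $v$ in $G_i$ and an $O(h)$-bit string associated with $i$.
\end{enumerate}
Then, given these strings, the records of $G_j$ are computable in space $O(\log N+jh)$.
\end{lemma}

The proof is in Appendix~\ref{app:local}. We apply the lemma to the undirected support graphs of the successive matrices $Q$. The record of $v$ also holds row and column $v$ of $Q$, and it says whether $v\in F$ and whether $v\in E$. The graph $G_0$ results from the first call to \textsc{Sparsify}, which takes logspace.

Each later step is a rescaling, a selection, or one shortcut followed by \textsc{Sparsify}. Its string consists of its type and its seed. Between steps, degrees are at most $D+D^2$ and entries have $O(b)=O(K)$ bits. A step creates edges only between vertices at distance at most two. The new record of a vertex is obtained from a view of constant radius by sums, products, comparisons, counts, and hash evaluations. These take space logarithmic in the length $K^{O(1)}$ of the view, which is $O(h)$. So the lemma applies.

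We find the seeds one at a time. With the earlier seeds stored, we try each candidate and loop over the states, counting those that are frozen or selected. This takes $O(\log N)$ additional space. There are $O(m)$ steps, so the set $C$ and the row operations $H_1,\dots,H_m$ are computable in space
\[
O(\log N+mh)=O(\log N\cdot\log\ell).
\]
Each $H_i$ has $O(b)$-bit entries. In terms of the input matrix $P$, we have $P'=I-H_m\cdots H_1(I-P)$. This product has length $N^{O(1)}$ and takes additional space $O(\log N\cdot\log m)$. Since $m=O(\ell)$, this completes the proof of Lemma~\ref{lem:round}. \qed

\section{Estimating Long Walks}

We now combine the reduction with the two solvers.

\begin{theorem}\label{thm:euler}
Given a substochastic matrix $W$, a positive vector $d$ with $d^\top W\le d^\top$, and $k$ in binary, one can compute $W^k$ to within $N^{-r}$ in deterministic space $O(\log N\cdot\log2r)$. The same holds for a product $W_1^{k_1}\cdots W_j^{k_j}$ in which each $W_i$ comes with its own vector $d_i$.
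\end{theorem}
\begin{proof}
For $k<N^{16}$, use Lemma~\ref{lem:short}. Otherwise we use Theorem~\ref{thm:reduce}. Each lift $C_p\otimes W$ satisfies the hypothesis with the vector $\one\otimes d$. So it suffices to show how to approximate $R_\delta(W)$ for a pair $(W,d)$ as in the statement.

Give the arc $(u,v)$ the weight $a_{uv}=d_uW(u,v)$. Add a root $o$, with
\[
a_{vo}=(1+\delta)d_v-\sum_{u\ne o}a_{vu},\qquad a_{ov}=(1+\delta)d_v-\sum_{u\ne o}a_{uv}.
\]
These weights are positive, and the resulting graph is connected and Eulerian. Its matrix $L$ is $\diag(d)((1+\delta)I-W)$, so $R_\delta(W)=\delta L^{-1}\diag(d)$. Theorem~\ref{thm:solver} computes the $(s,t)$ entry of this matrix with error at most
\[
N^{-r}\,\delta d_t\,L^{-1}(t,t)=N^{-r}R_\delta(W)(t,t)\le N^{-r}.
\]
Using this with $O(r)$ in place of $r$ proves the first claim. For the second, compute lower approximations of the powers and multiply them by Lemma~\ref{lem:short}.
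\end{proof}

Taking $d$ to be the vector of degrees gives Theorem~\ref{thm:i1}. The second claim extends \cite[Theorem 8.1]{AKM}, which treats products of unweighted Eulerian transition matrices with common degrees.

For a reversible chain, $d$ need not be supplied. It is computable in logspace by multiplying the ratios $d_v/d_u=W(u,v)/W(v,u)$ along a spanning forest. Deleting a state preserves the hypothesis, so the theorem also estimates the probability of hitting a given state within $k$ steps.

\begin{theorem}\label{thm:general}
Given any substochastic matrix $W$ and $k$ in binary, one can compute $W^k$ to within $\epsilon=N^{-r}$ in deterministic space
\[
O\Big(\min\big\{\log^{3/2}N\cdot\log\log(kN/\epsilon),\ \log^2N\big\}\Big).
\]
\end{theorem}
\begin{proof}
For the second bound, compute the resolvents in Theorem~\ref{thm:reduce} by exact inversion. Compute their powers, or $W^k$ itself when $k<N^{16}$, by exact multiplication. This takes space $O(\log^2N)$ and does not use Theorem~\ref{thm:oai}.

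For the first bound, Lemma~\ref{lem:short} again handles $k<N^{16}$. For larger $k$, write
\[
R_\delta(C_p\otimes W)=\frac\delta{1+\delta}(I-P)^{-1},\qquad P=\frac{C_p\otimes W}{1+\delta}.
\]
Since $\delta\ge1/k$, we have $\|P\|\le1-1/(2k)$. Theorem~\ref{thm:gsolver} with $\ell=\Theta(\log(kN/\epsilon))$ supplies the accuracy that Theorem~\ref{thm:reduce} requires. If this $\ell$ exceeds $2^{\sqrt{\log N}}$, the second bound already implies the first.
\end{proof}

\subsection{Relation to Directed Reachability}\label{sec:barriers}

Consider the problem of deciding whether an $n$-vertex digraph has a walk with $r\le n$ edges from $s$ to $t$. Savitch's algorithm solves it in space $O(\log n\cdot\log2r)$, and it is NL-complete when $r$ is unrestricted. Form the layered version of the digraph, with layers $0,\dots,r$.

First, ignore the directions and add a self-loop at each vertex. An $r$-step walk from $(0,s)$ can reach $(r,t)$ only by moving forward at every step. It does so with probability at least $(3n)^{-r}$ if the answer is yes, and with probability zero otherwise. So a better dependence on $r$ in Theorem~\ref{thm:euler}, even for unweighted undirected graphs, would improve on Savitch's bound.

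Second, keep the directions, make $(r,t)$ absorbing, and send every other dead end back to $(0,s)$, as in Gill's restart argument~\cite{Gill}. After $k=(r+1)n^r$ steps, the walk is at $(r,t)$ with probability at least $1-1/e$ if the answer is yes, and with probability zero otherwise. This $k$ has polynomially many bits. Estimating walks of arbitrary length on general digraphs is thus NL-hard even for constant error.

It remains open whether the factor $\log^{3/2}N$ in Theorem~\ref{thm:general} can be replaced by $\log N$. That would bring the bound close to the one suggested by the second reduction.

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

All levels share one register of $O(\log N)$ bits, which holds a vertex $v$. For each $i$ we implement two routines whose arguments and return values have $O(h)$ bits.
\begin{itemize}
\item $\textsc{Read}_i(a)$ returns bit $a$ of the record of $v$ in $G_i$. It leaves the register as it found it.
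\item $\textsc{Move}_i(p)$ replaces $v$ by its $p$th neighbor $u$ in $G_i$. It returns the port of $u$ that leads back to $v$.
\end{itemize}
For $i=0$, both routines use $O(\log N)$ bits of scratch space, which they release on return.

Suppose the routines exist for $G_i$. To read a bit of the $2c$-view from $v$ in $G_i$, make at most $2c$ calls to $\textsc{Move}_i$ and store the returned ports. Then call $\textsc{Read}_i$, and retrace the path using the stored ports. The view has length $K^{O(1)}$, so a position in it takes $O(h)$ bits. We can therefore run any $O(h)$-space algorithm on this view with $O(h)$ bits beyond the space of the routines for $G_i$, and the register holds $v$ again afterward. By Item 2, this implements $\textsc{Read}_{i+1}$.

For $\textsc{Move}_{i+1}(p)$, let $u$ be the $p$th neighbor of $v$ in $G_{i+1}$. By Item 1, some sequence of at most $c$ ports leads from $v$ to $u$ in $G_i$. We find such a sequence by trying all of them. For each one, we compare the name at its end, bit by bit, with the $p$th name in the new record of $v$, recomputing bits as needed.

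The $2c$-view from $v$ contains the $c$-view from $u$. So we can also recompute the new record of $u$ and find the position of $v$ in its neighbor list. Both searches are compositions of constantly many $O(h)$-space computations on the view, and both have $O(h)$-bit outputs. We store these outputs, follow the port sequence using $\textsc{Move}_i$, and return the position.

Each level adds $O(h)$ bits, with a constant that does not depend on $i$. The routines for $G_j$ thus use space $O(\log N+jh)$. \qed

\end{document}
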